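# A short proof of the central limit theorem for the adaptive wavelet estimator of the memory parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardet, Bibi and Jouini stated a central limit theorem and a nearly minimax rate for a wavelet estimator of the memory parameter computed at a data-driven scale. We give a short, self-contained proof. The selected scale is controlled by a dimension count based on 1/2 + 1/3 < 1. Its randomness is then removed by one covariance inequality. The proof also gives the exact order of the selected scale and a smaller logarithmic factor in the rate. The original statement omits a nondegeneracy condition that its proof uses. We show that it is false without this condition.

## 1. Setting and result

### The model

Let $(X_t)_{t\in\mathbb Z}$ be a centred stationary Gaussian process with spectral density $f(\lambda)=|\lambda|^{-D}g(\lambda)$ on $[-\pi,\pi]$. Here $D<1$, $g\ge0$ is bounded, and
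$$
g(\lambda)=1+c_1|\lambda|^\beta+o(|\lambda|^\beta)\quad(\lambda\to0),\qquad \beta>0,\quad c_1\neq0 .
$$
This is Assumption A1′ of [1], where $\beta$ is called $D'$ and $c_1>0$. The normalisation $g(0)=1$ does not affect the estimator.

Let $\psi\not\equiv0$ be a continuous real function on $\mathbb R$ that vanishes outside $[0,1]$ and has integral zero. Put $\hat\psi(u)=\int\psi(t)e^{-iut}dt$. As in [1], assume one of the following.

* **$W(\infty)$:** $\psi$ is smooth, in the sense used in [1] that $\hat\psi(u)=O(|u|^{-p})$ for every $p$.
* **$W(5/2)$:** $\sum_{m\in\mathbb Z}(1+|m|)^{5/2}|\hat\psi(2\pi m)|<\infty$, with $0<D<1$ and $\beta\le2$.

### The estimator

For an integer scale $a\le N$, put $n_a=\lfloor N/a\rfloor$ and
$$
d(a,b)=\frac1{\sqrt a}\sum_{k=1}^a\psi(k/a)X_{k+ab},\qquad
T(a)=\frac1{n_a}\sum_{b=0}^{n_a-1}d(a,b)^2,\qquad v(a)=\mathbb E\,d(a,0)^2 .
$$
Fix $\ell\ge3$ and set
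$$
Y(a)=(\log T(ra))_{1\le r\le\ell},\qquad y(a)=(\log v(ra))_{1\le r\le\ell}.
$$
Regress $Y(a)$ on the vectors $(1)_r$ and $(\log r)_r$ by least squares. Write the slope as $\hat D(a)=w\cdot Y(a)$. Write the residual norm as $R(a)=|PY(a)|$, where $P$ projects onto the orthogonal complement of the two regressors.

The *grid* consists of the scales $a_k=\lfloor e^k\rfloor$, $k\ge2$. Let $\hat k$ be the smallest minimiser of $R(a_k)$ over $2\le k\le\log\lfloor N/\ell\rfloor$, and set
$$
\hat\beta=\frac{\log N-\hat k}{2\hat k},\qquad
\tilde a=\Big\lfloor e^{\hat k}(\log N)^{3/((\ell-2)\hat\beta)}\Big\rfloor,\qquad
\tilde D=\hat D(\tilde a).
$$
This is the estimator of [1], with the rounding made explicit. We set $\tilde D=0$ if $\ell\tilde a>N$. We also discard the finitely many scales, if any, at which a sampled filter vanishes identically and a logarithm is therefore undefined.

### The theorem

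Put $h(u)=|u|^{-D/2}\hat\psi(u)$ and $K=\int|h|^2$. Lemma 1 below shows that
$$
v(a)=a^D\big(K+\kappa a^{-\beta}+o(a^{-\beta})\big),\qquad
\kappa=c_1\int|u|^\beta|h(u)|^2du+\kappa_0. \tag{1}
$$
Here $\kappa_0=0$, except under $W(5/2)$ with $\beta=2$, where
$$
\kappa_0=\frac{\psi'(0+)}6\,\operatorname{Re}\int|u|^{-D}(e^{-iu}-1)\overline{\hat\psi(u)}\,du .
$$
For $1\le r,s\le\ell$ and $q=\gcd(r,s)$, define
$$
\rho_{rs}(m)=\frac{\sqrt{rs}}K\int h(ru)\overline{h(su)}e^{-ium}du,\qquad
\Gamma_{rs}=2q\sum_{m\in\mathbb Z}\rho_{rs}(qm)^2. \tag{2}
$$
Finally, let $a_*=N^{1/(1+2\beta)}$, and let $\mathcal Z$ be the set of grid scales $a$ with $Py(a)=0$. At these scales the $\ell$ population points are exactly collinear.

**Theorem.** *Assume $\kappa\ne0$ and $\mathcal Z=\emptyset$. Then $\hat k=\log a_*+O_{\mathbb P}(1)$, and*
$$
\sqrt{N/\tilde a}\,(\tilde D-D)\Rightarrow\mathcal N(0,\sigma_D^2),\qquad \sigma_D^2=w^{\top}\Gamma w, \tag{3}
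$$
$$
\tilde D-D=O_{\mathbb P}\Big(N^{-\beta/(1+2\beta)}(\log N)^{3/(2(\ell-2)\beta)}\Big). \tag{4}
$$
*The condition on $\mathcal Z$ is not needed if the search is restricted to $k\ge k_N$, where $k_N\to\infty$ and $k_N=o(\log N)$.*

Theorem 1 of [1] asserts (3), and that $\tilde D-D=o_{\mathbb P}(N^{-\beta/(1+2\beta)}(\log N)^\rho)$ for $\rho>2(1+3\beta)/((\ell-2)\beta)$. The bound (4) is stronger. The ranges of $D$, $\beta$ and $\ell$ are the same. Two differences need comment.

*Nondegeneracy.* Our two hypotheses are not stated in [1]. Together they are equivalent to $\inf_k a_k^\beta|Py(a_k)|>0$. This is the lower bound on the bias used in part II of the proof of Proposition 5 there. It cannot be dropped: Section 6 gives an example satisfying all the assumptions of [1] in which $\tilde D$ is inconsistent.

The condition $\kappa\neq0$ is automatic unless $W(5/2)$ holds with $\beta=2$ and $\psi'(0+)\ne0$. In that case it excludes at most one value of $c_1$, about which we make no claim. When $\kappa\ne0$, the condition on $\mathcal Z$ concerns only finitely many small scales.

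*The matrix $\Gamma$.* As in [1], $\Gamma$ is the limiting covariance at deterministic scales. The closed form printed there differs from (2) off the diagonal. Formula (2) is derived in Lemma 2.

### Earlier work and what is new

The minimax rate $N^{-\beta/(1+2\beta)}$ is due to Giraitis, Robinson and Samarov [4]. At deterministic scales, optimal rates and central limit theorems for wavelet estimators were proved by Moulines, Roueff and Taqqu [5, 6], and for linear processes by Roueff and Taqqu [8]. Veitch, Abry and Taqqu [9] proposed choosing the scale by goodness of fit. The adaptive theorem is from [1]. Bardet and Bibi [2] give a variant for linear processes and refer to [1] for the consistency of the selection. Bardet and Dola [3] give an analogue for increment ratios. I know of no other proof for the estimator above.

The argument of [1] first proves decay estimates for individual covariances and imports a Lindeberg-type theorem. It then compares residuals through $\chi^2$ approximations. This requires $\Gamma$ to be nondegenerate and the approximations to hold for polynomially small probabilities, uniformly over the grid. Finally, it treats the selected scale as independent of the estimator. These three points are not proved there.

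The proof below replaces them with two observations.

1. Scales $2a$ and $3a$ together have at most $5/6$ as many coefficients as scale $a$. Conditioning on them leaves enough randomness in $T(a)$ to keep $R(a)$ away from zero (Lemma 3). This needs no normal approximation and no information about $\Gamma$.
2. One operator-norm bound gives the variance estimate, asymptotic normality, and the asymptotic independence of selection and estimation (Lemma 2).

The rescaled spectral formula and the comparison of bias with noise follow [1]. Working with spectral densities of wavelet coefficients and eigenvalues of quadratic forms is standard; see [5, 6]. Apart from textbook facts, we use only Esseen's inequality [7, Ch. III]: for a real random variable $S$ and an interval $I$ of length $\lambda>0$,
$$
\mathbb P(S\in I)\le C\lambda\int_{-1/\lambda}^{1/\lambda}|\mathbb Ee^{iuS}|\,du, \tag{5}
$$
where $C$ is absolute.

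Below, the positive constants $c,C,a_0$ depend only on $f,\psi,\ell$.

## 2. Spectral bounds

Let $Z_a=(d(a,b)/\sqrt{v(a)})_{0\le b<n_a}$, and let $\Sigma_a$ be its covariance matrix. Put $\theta=\max(D,0)<1$.

**Lemma 1.** *The expansion (1) holds. Moreover,*
$$
\|\Sigma_a\|\le C(1+a^{-2\beta}n_a^\theta),\qquad\text{and}\qquad \Sigma_a\ge cI\quad\text{for }a\ge a_0 .
$$

*Proof.* Under $W(\infty)$, take $p=\beta+|D|+2$. Under $W(5/2)$, take $p=2$. In the latter case the periodic extension of $\psi|_{[0,1]}$ is $C^2$, so two integrations by parts give
$$
u^2\hat\psi(u)=\psi'(0+)(e^{-iu}-1)+o(1)\qquad(|u|\to\infty). \tag{6}
$$
In both cases $p\ge\max(2,\beta)$, $p+D\ge2$, and $|\hat\psi(u)|\le C\min(|u|,|u|^{-p})$.

Poisson summation gives, uniformly for $|u|\le\pi a$,
$$
\psi_a(u):=\frac1a\sum_{k=1}^a\psi(k/a)e^{-iuk/a}=\sum_{m\in\mathbb Z}\hat\psi(u+2\pi am)=\hat\psi(u)+O(a^{-p}). \tag{7}
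$$
Define
$$
h_a(u)=|u|^{-D/2}g(u/a)^{1/2}\psi_a(u)\mathbf 1_{|u|\le\pi a}.
$$
By (7), $h_a\to h$ locally uniformly away from $0$. Treating $|u|\le1$ and $|u|>1$ separately, (7) also gives
$$
|h_a(u)|^2\le C\,\frac{1+a^{-2\beta}|u|^{-\theta}}{1+u^2}. \tag{8}
$$
Substituting $u=a\lambda$ in the spectral formula for covariances yields
$$
\mathbb E\,d(ra,b)d(sa,b')=a^D(rs)^{(1+D)/2}\int h_{ra}(ru)\overline{h_{sa}(su)}\,e^{-iu(rb-sb')}du. \tag{9}
$$

*The expansion.* By (9), $v(a)=a^D\int|h_a|^2$. By (7) and $|g(\lambda)-1|\le C|\lambda|^\beta$, the function $a^\beta(|h_a|^2-|h|^2)$ is dominated by the integrable function $C|u|^{-D}(1+|u|)^{-p}$. For $|u|>\pi a$ this follows from $a^\beta\le|u|^\beta$. Its pointwise limit is
$$
c_1|u|^\beta|h|^2+2|u|^{-D}\operatorname{Re}\big(\eta\,\overline{\hat\psi}\big),\qquad
\eta=\lim_{a\to\infty} a^\beta(\psi_a-\hat\psi).
$$
If $p>\beta$, then $\eta=0$. If $p=\beta=2$, then (6), (7) and $\sum_{m\neq0}(2\pi m)^{-2}=1/12$ give $\eta(u)=\psi'(0+)(e^{-iu}-1)/12$. Dominated convergence proves (1).

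*The matrix bounds.* By (9),
$$
x^\top\Sigma_ax=\frac{a^D}{v(a)}\int|h_a(u)|^2\Big|\sum_bx_be^{-ibu}\Big|^2du .
$$
For the upper bound, apply (8). On $|u|\le1/n_a$, bound the squared sum by $n_a|x|^2$. Elsewhere, use $|u|^{-\theta}\le n_a^\theta$ and Parseval's identity on each period.

For the lower bound, fix $u\in[-\pi,\pi]$. The numbers $\hat\psi(u+2\pi m)$ are the Fourier coefficients of the nonzero function $\psi(t)e^{-iut}$ on $[0,1]$. So one of them is nonzero, and its argument is not $0$ because $\hat\psi(0)=0$. Local uniform convergence and compactness give $\sum_m|h_a(u+2\pi m)|^2\ge c$ for all $u$ and all $a\ge a_0$. Parseval's identity finishes the proof. ∎

## 3. Deterministic scales

Write $L(a)=Y(a)-y(a)$ for the noise. Call a deterministic sequence $a=a(N)$ *admissible* if $\liminf a/a_*>0$ and $a=o(N)$.

**Lemma 2.**

(i) *For $a\le N/\ell$ and $0<t\le1$,*
$$
\mathbb P(|L(a)|>t)\le Ct^{-2}\big(a/N+a^{-2\beta}(a/N)^{1-\theta}\big).
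$$

(ii) *Take finitely many admissible sequences. Every subsequence of values of $N$ has a further subsequence along which the vectors $\sqrt{N/a}\,L(a)$ converge jointly to a centred Gaussian family. Each limit vector has covariance $\Gamma$. The limits for $a$ and $a'$ are uncorrelated if $a/a'\to0$.*

*Proof.* Put $U_a=|Z_a|^2/n_a-1$, so that $L(a)=(\log(1+U_{ra}))_r$. By Cauchy–Schwarz, $|\mathbb E(\zeta Z_a)|^2\le\|\Sigma_a\|$ whenever $\mathbb E\zeta^2=1$. Hence, for any two scales,
$$
0\le\operatorname{Cov}(U_a,U_{a'})=\frac2{n_an_{a'}}\sum_b\big|\mathbb E(Z_{a',b}Z_a)\big|^2\le\frac{2\|\Sigma_a\|}{n_a}. \tag{10}
$$
Taking $a'=a$, we obtain (i) from Lemma 1 and Chebyshev's inequality.

*Joint normality.* For admissible $a$ we have $a^{-2\beta}(N/a)^\theta\to0$, so $\|\Sigma_{ra}\|=O(1)$. By (10), when $a\le a'$ the covariance of $\sqrt{N/a}\,U_{ra}$ and $\sqrt{N/a'}\,U_{sa'}$ is $O(\sqrt{a/a'})$. Pass to a subsequence along which all these covariances converge.

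A fixed linear combination $S$ of these variables is a centred quadratic form in independent standard normals. Its matrix has norm $O(\max\sqrt{a/N})=o(1)$. Diagonalising, we write $S=\sum_j\lambda_j(\xi_j^2-1)$ with $\max|\lambda_j|\to0$ and $2\sum\lambda_j^2=\operatorname{Var}S=O(1)$. Therefore
$$
\mathbb Ee^{iS}=\prod_je^{-i\lambda_j}(1-2i\lambda_j)^{-1/2}=\exp\big(-\tfrac12\operatorname{Var}S+o(1)\big).
$$
This proves joint Gaussian convergence. Replacing $U$ by $\log(1+U)$ does not change the limit.

*Identification of $\Gamma$.* Let $n=N/a$, and write the correlation of $d(ra,b)$ and $d(sa,b')$ as $\rho^{(a)}(rb-sb')$. By (8), the range $|u|\le1/n$ contributes $O(1/n)$ to the integral in (9). This contribution tends to $0$ in the norm of $\ell^2(\{|m|\le n\})$.

Outside this range, $h_{ra}(ru)\overline{h_{sa}(su)}$ is bounded by $C/(1+u^2)$ and converges pointwise. The $2\pi$-periodisation of this part therefore converges in $L^2$. By Parseval's identity, $\rho^{(a)}\mathbf 1_{|m|\le n}\to\rho_{rs}$ in $\ell^2(\mathbb Z)$.

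Let $\nu(m)$ count the pairs $0\le b<n_{ra}$, $0\le b'<n_{sa}$ with $rb-sb'=m$. Then $\nu(m)\le n$, and $\nu(m)=0$ if $|m|>n$ or $q\nmid m$. For a fixed multiple $m$ of $q$, we have $\nu(m)\sim nq/(rs)$. Thus
$$
n\operatorname{Cov}(U_{ra},U_{sa})=\frac{2n}{n_{ra}n_{sa}}\sum_m\nu(m)\rho^{(a)}(m)^2\longrightarrow\Gamma_{rs}. \qquad ∎
$$

## 4. The dimension count

The next bound holds even at the top of the grid, where there are only a few coefficients.

**Lemma 3.** *For $a_0\le a\le N/\ell$ and all $t>0$,*
$$
\mathbb P(R(a)\le t)\le C\,(t^2N/a)^{1/6}.
$$

*Proof.* Put $n=n_a$, $S=|Z_a|^2$ and $\mathcal F=\sigma(Z_{2a},Z_{3a})$. This $\sigma$-field is generated by at most $n/2+n/3$ Gaussian variables. So the vectors $x\in\mathbb R^n$ for which $x\cdot Z_a$ is uncorrelated with all of them form a subspace of dimension $m\ge n/6$.

On this subspace, $\operatorname{Var}(x\cdot Z_a\mid\mathcal F)=x^\top\Sigma_ax\ge c|x|^2$. By the min–max principle, the conditional covariance of $Z_a$ has at least $m$ eigenvalues $\lambda_j\ge c$.

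Given $\mathcal F$, the variable $S$ is a sum of independent terms $(\mu_j+\sqrt{\lambda_j}\,\xi_j)^2$ with $\xi_j$ standard normal. The characteristic function of such a term has modulus at most $(1+4\lambda_j^2u^2)^{-1/4}$. By Bernoulli's inequality,
$$
|\mathbb E(e^{iuS}\mid\mathcal F)|\le(1+4c^2u^2)^{-m/4}\le(4c^2mu^2)^{-1/4}.
$$
Hence (5) gives, for every $\mathcal F$-measurable interval $I$,
$$
\mathbb P(S\in I\mid\mathcal F)\le C\big(|I|/\sqrt n\big)^{1/2}. \tag{11}
$$

The range of $P$ contains a vector of the form $(1,x_2,x_3,0,\dots,0)$. Pairing it with $Y(a)$ shows that $R(a)\le t$ implies $|\log S-V|\le Ct$, where $V$ is $\mathcal F$-measurable. If also $S\le Bn$, this confines $S$ to an $\mathcal F$-measurable interval of length at most $2CtBn$. Since $\mathbb ES=n$, Markov's inequality and (11) give
$$
\mathbb P(R(a)\le t)\le B^{-1}+C(Bt\sqrt n)^{1/2}.
$$
Take $B=(t\sqrt n)^{-1/3}$. ∎

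## 5. Proof of the theorem

Put $\delta=a_*^{-\beta}=\sqrt{a_*/N}$ and $k_*=\lfloor\log a_*\rfloor$. By (1),
$$
w\cdot y(a)=D+O(a^{-\beta}),\qquad a^\beta Py(a)\to z:=\frac\kappa K\,P(r^{-\beta})_r . \tag{12}
$$
We have $z\ne0$, because $\kappa\neq0$, $\ell\ge3$, and $r^{-\beta}$ is a strictly convex function of $\log r$. Thus $\mathcal Z$ is finite, and there is $c\in(0,1]$ such that $|Py(a)|\ge2ca^{-\beta}$ at every grid scale outside $\mathcal Z$. In both versions of the theorem, the search avoids $\mathcal Z$ for large $N$.

### Step 1: the selected scale has order $a_*$

Fix $M\ge1$. Apply Lemma 2(i) with $t=ca^{-\beta}$ and sum over the geometric grid:
$$
\mathbb P\Big(\min_{a\le a_*/M,\ a\notin\mathcal Z}R(a)<cM^\beta\delta\Big)
\le C\sum_{a\le a_*/M}\Big[\Big(\frac a{a_*}\Big)^{1+2\beta}+\Big(\frac aN\Big)^{1-\theta}\Big]
\le\frac CM+o(1). \tag{13}
$$
Summing Lemma 3 in the same way gives, for fixed $x,t>0$ and large $N$,
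$$
\mathbb P\Big(\min_{a\ge xa_*}R(a)\le t\delta\Big)\le C(t^2/x)^{1/6}. \tag{14}
$$
The minimiser does at least as well as $a_{k_*}$. So, if $cM^\beta>t$,
$$
\mathbb P\big(a_{\hat k}\notin[a_*/M,Ma_*]\big)\le\mathbb P\big(R(a_{k_*})>t\delta\big)+\frac CM+C(t^2/M)^{1/6}+o(1).
$$
By (12) and Lemma 2(i), $R(a_{k_*})=O_{\mathbb P}(\delta)$. Choosing $t$ large and then $M$ large shows that $\hat k-k_*=O_{\mathbb P}(1)$.

### Step 2: selection and estimation are asymptotically independent

Fix $J$. For $|j|\le J$, let $b_j$ be the deterministic value that $\tilde a$ takes when $\hat k=k_*+j$. The corresponding value of $\hat\beta$ is $\beta+O(1/\log N)$, so
$$
b_j\asymp a_*(\log N)^{3/((\ell-2)\beta)}. \tag{15}
$$
In particular, $b_j$ is admissible and $b_j/a_*\to\infty$. By (12),
$$
W_j:=\sqrt{N/b_j}\,\big(\hat D(b_j)-D\big)=w\cdot\sqrt{N/b_j}\,L(b_j)+o(1).
$$

Start from any subsequence. Extract a further one along which $a_{k_*+j}/a_*\to\tau_j=\tau e^j$ for some $\tau>0$, and along which Lemma 2(ii) applies to all the scales $a_{k_*+j}$ and $b_j$. Then, jointly in $|j|\le J$,
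$$
\delta^{-1}R(a_{k_*+j})\Rightarrow R_j^\infty:=\big|\tau_j^{-\beta}z+\tau_j^{1/2}PG_j\big|,\qquad W_j\Rightarrow W_j^\infty .
$$
Here $(G_j,W_j^\infty)_j$ is centred Gaussian and each $W^\infty_j$ has variance $\sigma_D^2$. The families $(G_j)_j$ and $(W_j^\infty)_j$ are uncorrelated, hence independent.

There are almost surely no ties among the $R_j^\infty$. Indeed, for $j\ne j'$, the difference $(R_j^\infty)^2-(R_{j'}^\infty)^2$ is a polynomial in independent standard normals, and its constant term $(\tau_j^{-2\beta}-\tau_{j'}^{-2\beta})|z|^2$ is nonzero.

Let $\hat\jmath$ be the smallest minimiser of $R(a_{k_*+j})$ over $|j|\le J$, and let $j^\infty$ minimise $R_j^\infty$. The continuous mapping theorem gives $W_{\hat\jmath}\Rightarrow W^\infty_{j^\infty}$. By independence, this limit has law $\mathcal N(0,\sigma_D^2)$. The law does not depend on the subsequence, so the convergence holds along the full sequence.

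On the event $|\hat k-k_*|\le J$, the left side of (3) equals $W_{\hat\jmath}$. Letting $J\to\infty$ and using Step 1 proves (3). Finally, (3), (15) and Step 1 give (4). ∎

## 6. The condition on $\mathcal Z$ cannot be dropped

This section is not needed for the proof above. We use the original search range, which starts at $k=2$.

**Proposition.** *Suppose that $\kappa\ne0$, $D<1/(1+2\beta)$ and $\mathcal Z\neq\emptyset$. Then $\mathbb P(\tilde a\in\mathcal Z)\to1$.*

*Proof.* For $a\in\mathcal Z$, Lemma 2(i) gives $R(a)=O_{\mathbb P}(N^{-(1-\theta)/2})$. This is $o_{\mathbb P}(\delta)$ because $\theta<1/(1+2\beta)$. On the other hand, (13) and (14) with $x=t=1/M$ give, for large $M$,
$$
\mathbb P\Big(\min_{a\notin\mathcal Z}R(a)\le\delta/M\Big)\le CM^{-1/6}+o(1).
$$
So $a_{\hat k}$ lies in the finite set $\mathcal Z$ with probability tending to one. On this event $\hat\beta\asymp\log N$, so the factor $(\log N)^{3/((\ell-2)\hat\beta)}$ tends to $1$ from above. Hence $\tilde a=a_{\hat k}$ for large $N$. ∎

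Thus, for $\kappa\ne0$ and $D<1/(1+2\beta)$, the condition $\mathcal Z=\emptyset$ is necessary and sufficient for the selected scale to have order $a_*$.

**A counterexample to the unqualified statement.** Let $3\le\ell\le19$, which includes the value $\ell=15$ recommended in [1]. Note that $a_2=7$ and $a_3=20$. Put
$$
F=\{k/(7r):1\le r\le\ell,\ 0<k<7r\}\setminus\{1/7\}.
$$
Choose $\psi\in C^\infty(\mathbb R)$ with support $[0,1]$, with integral zero, and with zero set in $(0,1)$ equal to $F$. A suitable combination of bumps on the components of $(0,1)\setminus F$ will do.

No sampled filter used by the search vanishes. Indeed, if $7\mid a$ then $1/7$ is a sample point, and otherwise $a\ge20$ and $1/a\notin F$. So $\omega(a):=a^{-1}\sum_k\psi(k/a)^2>0$ at all these scales.

For $r\le\ell$, the filter at scale $7r$ has exactly one nonzero entry. Therefore, for every process,
$$
v(7r)=\frac{\psi(1/7)^2\,\mathbb EX_0^2}{7r}.
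$$
This is an exact power law, so $7\in\mathcal Z$.

Now take $f(\lambda)=|\lambda|^{-D}+c_1$ with $0<D<1/2$ and $c_1>0$. Assumptions A1′ and $W(\infty)$ hold, with $\beta=D$. Also $\kappa>0$ and $D<1/(1+2\beta)$.

The quantity $v(2a_k)-2^Dv(a_k)$ is affine in $c_1$, with slope $2\pi\big(\omega(2a_k)-2^D\omega(a_k)\big)$. Choose $D$ outside a countable set so that all these slopes are nonzero. Then choose $c_1$ outside a countable set so that $v(2a_k)\ne2^Dv(a_k)$ for every $k$.

For each $a$ in the finite set $\mathcal Z$, the population points now lie on a line whose slope is not $D$. By Lemma 2(i), $\hat D(a)$ converges in probability to that slope. The proposition gives $\mathbb P(|\tilde D-D|>\varepsilon)\to1$ for some $\varepsilon>0$. Both conclusions of Theorem 1 of [1] therefore fail in this example.

## References

1. J.-M. Bardet, H. Bibi and A. Jouini, Adaptive wavelet-based estimator of the memory parameter for stationary Gaussian processes, *Bernoulli* 14 (2008), 691–724. Statements and numbering refer to arXiv:math/0701770.
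2. J.-M. Bardet and H. Bibi, Adaptive semiparametric wavelet estimator and goodness-of-fit test for long memory linear processes, arXiv:1012.0690.
3. J.-M. Bardet and B. Dola, Adaptive estimator of the memory parameter and goodness-of-fit test using a multidimensional increment ratio statistic, arXiv:1010.0426.
4. L. Giraitis, P. M. Robinson and A. Samarov, Rate optimal semiparametric estimation of the memory parameter of the Gaussian time series with long-range dependence, *J. Time Ser. Anal.* 18 (1997).
5. E. Moulines, F. Roueff and M. S. Taqqu, On the spectral density of the wavelet coefficients of long memory time series with application to the log-regression estimation of the memory parameter, *J. Time Ser. Anal.* 28 (2007); arXiv:math/0512635.
6. E. Moulines, F. Roueff and M. S. Taqqu, A wavelet Whittle estimator of the memory parameter of a nonstationary Gaussian time series, *Ann. Statist.* 36 (2008); arXiv:math/0601070.
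7. V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.
8. F. Roueff and M. S. Taqqu, Asymptotic normality of wavelet estimators of the memory parameter for linear processes, *J. Time Ser. Anal.* 30 (2009); arXiv:0805.0778.
9. D. Veitch, P. Abry and M. S. Taqqu, On the automatic selection of the onset of scaling, *Fractals* 11 (2003).
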